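\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\CI}{\mathcal I}

\title[A short proof of the distal cutting lemma]{A short proof of the cutting lemma in distal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the distal cutting lemma of Chernikov, Galvin and Starchenko, with the same bound and the same definability of the pieces. It consists of a single inequality, obtained from the pigeonhole principle and applied twice. We also include short derivations of their planar cell decomposition and of their Zarankiewicz bound for o-minimal structures.
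\end{abstract}

\maketitle

\section{Introduction}

A \emph{cutting} divides a space into a few simple pieces, each of which is crossed by only a small fraction of a given family of sets. The model result is the following theorem of Chazelle and Friedman \cite{CF} (see \cite[Sections 4.5 and 6.5]{Mat} for background).

\begin{fact}
Given $n$ hyperplanes in $\mathbb R^d$ and $1<r<n$, one can divide $\mathbb R^d$ into $O_d(r^d)$ possibly unbounded simplices so that at most $n/r$ of the hyperplanes meet the interior of any one of them.
\end{fact}

Chernikov, Galvin and Starchenko \cite{CGS} extended this to definable families in distal structures. The purpose of this note is to give a simpler proof of their theorem. The terminology is recalled in Section \ref{sec:prelim}.

\begin{thm*}[Theorem \ref{thm:cut}, Distal cutting lemma]
Suppose that $\varphi(x;y)$ has a distal cell decomposition $\CT$ with $|\CT(S)|=O(|S|^d)$. For any $n$ instances of $\varphi$ and any $r\ge1$, the space $M^{|x|}$ is covered by $O(r^d)$ sets, each crossed by at most $n/r$ of these instances and each an intersection of at most two cells.
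\end{thm*}

The earlier proofs that we know use the random sampling method of Clarkson and Shor \cite{ClS} in three stages. The first is a tail bound for the number of heavily crossed cells of a random sample, known as the exponential decay lemma. The second is a cutting lemma that loses logarithmic factors. In the third, the heavy cells are cut again and the cost is summed using the tail bound. The first stage rests on comparing, for each potential cell, its probabilities of appearing in two samples of different sizes. In \cite{CGS} this comparison takes a correlation inequality for set systems, since a cell may be defined by many different tuples, and the random size of the sample takes a moment estimate. The shortest earlier treatment we know is the double sampling argument of Har-Peled \cite[Section 3.1]{HP} (see also \cite[Section 2]{EHKS}). It has the same three stages. It makes the comparison by conditioning on the appearance of a cell with a designated defining set, and it controls the size of the sample by Chernoff's inequality.

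The proof given here makes no such comparison. If a cell is defined by $s$ parameters and the sample consists of $s+1$ blocks, then some block is not needed to define the cell. This holds for every outcome of the sampling and every choice of defining tuple, and it immediately bounds an exponential sum over the cells (Lemma \ref{lem:exp}). That bound is strong enough to pay for cutting each cell into \emph{exponentially} many pieces, and the same bound supplies the pieces. So there is no separate tail bound, suboptimal cutting lemma, concentration estimate or dyadic summation. The only probability computed is that of $m$ independent draws missing a given set.

Several ingredients come from elsewhere. Cutting in two rounds is due to \cite{CF}, and Lemma \ref{lem:exp} is a form of the exponential decay lemma of that paper. Testing the cells of one part of a sample against an independent part is the idea of double sampling, as in \cite{HP}. Splitting a sample into blocks, so that a small defining set must avoid some of them, is borrowed from learning theory: Bousquet, Hanneke, Moran and Zhivotovskiy use it to analyze stable compression schemes \cite[Theorem 15]{BHMZ}. Our contribution is to apply this device to cell decompositions and to obtain both rounds from the resulting inequality.

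Section \ref{sec:cut} contains the whole proof and uses no outside results. For completeness, Sections \ref{sec:plane} and \ref{sec:zar} recover the other two theorems announced in the introduction of \cite{CGS}: the quadratic cell decomposition in the o-minimal plane, and the o-minimal Zarankiewicz bound. These sections are condensed versions of known methods, and the cutting lemma does not depend on them.

\section{Preliminaries on distal cell decompositions}\label{sec:prelim}

Let $\CM$ be a first-order structure with universe $M$, and let $\varphi(x;y)$ be a formula. We say that $\varphi(x;a)$ \emph{crosses} $\Delta\subseteq M^{|x|}$ if it is true at some point of $\Delta$ and false at another. For $G\subseteq M^{|y|}$ we write
\[
G_\Delta=\{a\in G:\varphi(x;a)\text{ crosses }\Delta\}.
\]
Given a finite set of formulas $\Psi(x;y_1,\dots,y_s)$, where $s\ge1$ and $|y_i|=|y|$, let $\Psi(S)$ be the family of all sets $\psi(M;a_1,\dots,a_s)$ with $\psi\in\Psi$ and $a_1,\dots,a_s\in S$.

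\begin{defn}[{\cite[Definition 2.7]{CGS}}]\label{def:dcd}
A \emph{distal cell decomposition} for $\varphi$ assigns to each finite non-empty $S\subseteq M^{|y|}$ a cover $\CT(S)$ of $M^{|x|}$ by sets $\Delta$ with $S_\Delta=\emptyset$, called \emph{cells}. It is required to have the form
\begin{equation}\label{eq:dcd}
\CT(S)=\{\Delta\in\Psi(S):\CI(\Delta)\cap S=\emptyset\}
\end{equation}
for some $\Psi$ as above and some sets $\CI(\Delta)\subseteq M^{|y|}$ that are uniformly definable from the parameters of $\Delta$.
\end{defn}

The structure $\CM$ is distal exactly when all of its formulas have such decompositions (see \cite[Section 2]{CGS}), but we will only be concerned with one formula at a time.

\section{The cutting lemma}\label{sec:cut}

\begin{thm}[Distal cutting lemma, {\cite[Theorem 3.2]{CGS}}]\label{thm:cut}
Let $\CT$ be a distal cell decomposition for $\varphi(x;y)$, given by $\Psi(x;y_1,\dots,y_s)$. Let $C\ge1$ and $d\ge0$ be such that $|\CT(S)|\le C|S|^d$ for all finite non-empty $S$. Then there is a constant $A=A(C,s,d)$ with the following property.

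For every $H\subseteq M^{|y|}$ of finite size $n\ge1$ and every real $r\ge1$, there is a cover of $M^{|x|}$ by at most $Ar^d$ sets $X$, each of which satisfies $|H_X|\le n/r$ and is an intersection of at most two members of $\Psi(H)$.
\end{thm}

We use three properties of $\CT$.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item $\CT(S)$ covers $M^{|x|}$, and $S_\Delta=\emptyset$ for all $\Delta\in\CT(S)$.
\item $|\CT(S)|\le C|S|^d$.
\item For each $\Delta\in\CT(S)$ there is $D\subseteq S$ with $1\le|D|\le s$ such that $\Delta\in\CT(R)$ whenever $D\subseteq R\subseteq S$.
\end{enumerate}
For (P3), let $D$ consist of the parameters in any $\Psi$-definition of $\Delta$ over $S$. Then $\Delta\in\Psi(R)$ and $\CI(\Delta)\cap R=\emptyset$, so \eqref{eq:dcd} applies.

Put $K=(s+1)(2s)^dC$. Our only tool is the following inequality.

\begin{lem}[Exponential sum lemma]\label{lem:exp}
For every finite non-empty $G\subseteq M^{|y|}$ and every real $\rho\ge1$ there is a non-empty $S\subseteq G$ such that
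\[
\sum_{\Delta\in\CT(S)}\exp\left(\rho\,\frac{|G_\Delta|}{|G|}\right)\le K\rho^d .
\]
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Let $B\ge1$ be an upper bound for the function $\tau(\tau+\ln K)e^{-\tau/(d+1)}$ on $\tau\ge0$, and put $\tau_\Delta=Br|H_\Delta|/n$. The lemma, with $G=H$ and $\rho=Br$, gives $S\subseteq H$ such that
\begin{equation}\label{eq:first}
\sum_{\Delta\in\CT(S)}e^{\tau_\Delta}\le K(Br)^d .
\end{equation}
It therefore suffices to cover each $\Delta\in\CT(S)$ by at most $Ke^{\tau_\Delta}$ sets of the required kind; we can then take $A=K^2B^d$.

Fix $\Delta$ and write $\tau=\tau_\Delta$. If $H_\Delta=\emptyset$, use $\Delta$ itself. Otherwise the lemma, with $G=H_\Delta$ and $\rho=e^{\tau/(d+1)}$, gives $S'\subseteq H_\Delta$ such that
\begin{equation}\label{eq:second}
\sum_{\Delta'\in\CT(S')}\exp\left(e^{\tau/(d+1)}\,\frac{|H_\Delta\cap H_{\Delta'}|}{|H_\Delta|}\right)\le Ke^{\tau}.
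\end{equation}
Cover $\Delta$ by the sets $\Delta\cap\Delta'$ with $\Delta'\in\CT(S')$. Every term in \eqref{eq:second} is at least $1$, so there are at most $Ke^\tau$ of these sets. Every term is also at most $Ke^\tau$. Taking logarithms, and noting that a formula crossing $\Delta\cap\Delta'$ crosses both $\Delta$ and $\Delta'$, we get
\[
|H_{\Delta\cap\Delta'}|\le|H_\Delta\cap H_{\Delta'}|
\le\frac{\tau n}{Br}\,(\tau+\ln K)\,e^{-\tau/(d+1)}\le\frac nr .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Write $w(\Delta)=|G_\Delta|/|G|$ and $m=\lceil\rho\rceil\le2\rho$. Form blocks $S_0,\dots,S_s$, each from $m$ uniformly random elements of $G$, all draws being independent. Let $S=\bigcup_jS_j$ and $R_i=\bigcup_{j\ne i}S_j$.

Take $\Delta\in\CT(S)$ and $D$ as in (P3). The set $D$ is covered by at most $s$ of the $s+1$ blocks, so $D\subseteq R_i$ for some $i$. Then $\Delta\in\CT(R_i)$ by (P3), and $S_i\cap G_\Delta=\emptyset$ by (P1). Hence, for every outcome of the draws,
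\[
\sum_{\Delta\in\CT(S)}e^{\rho w(\Delta)}\le
\sum_{i=0}^s\ \sum_{\Delta\in\CT(R_i)}e^{\rho w(\Delta)}\,\mathbf 1_{\{S_i\cap G_\Delta=\emptyset\}} .
\]
Fix $i$ and condition on $R_i$. The inner sum has at most $C(sm)^d$ terms by (P2). Since $S_i$ is independent of $R_i$, each term has expectation $e^{\rho w(\Delta)}(1-w(\Delta))^m\le1$. Thus the left side has expectation at most $(s+1)C(sm)^d\le K\rho^d$, and some outcome is as required.
\end{proof}

\begin{rem}
Apart from the inclusion $\CT(S)\subseteq\Psi(H)$ for $S\subseteq H$, which gives the definability of the pieces, only (P1)--(P3) were used. Hereditary conditions like (P3) go back to \cite{dBS,AMS}. The proof also applies when the elements of $H$ carry positive weights: replace cardinalities of sets of crossing parameters, and of $G$ and $H$, by total weights, and draw in proportion to weight.
\end{rem}

\section{Cell decomposition in the o-minimal plane}\label{sec:plane}

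\begin{thm}[{\cite[Theorem 4.1]{CGS}}]\label{thm:plane}
In an o-minimal expansion of a real closed field, every formula $\varphi(x;y)$ with $|x|=2$ has a distal cell decomposition with $|\CT(S)|=O(|S|^2)$.
\end{thm}

As in \cite{CGS}, we use a vertical decomposition. Allowing the base of a cell to be a point lets us work with just two kinds of cells. We use uniform finiteness \cite[Chapter 3]{vdD}: the finite members of a definable family have bounded size.

\begin{proof}
Write $x=(u,v)$. The sets $\varphi(u,M;b)\subseteq M$ have at most $k$ boundary points, for some $k$. For $1\le j\le k$, let $f_j(u,b)$ be the $j$th of these points, or $0$ if there is none. The \emph{curves of $b$} are the functions $f_j(\cdot,b)$ and the constants $\pm\infty$. Let $\Gamma(S)$ be the set of curves of elements of $S$.

The \emph{$b$-state} of a curve $\gamma$ at $u$ records:
\begin{itemize}
\item which of $<,=,>$ holds between $\gamma(u)$ and each $f_j(u,b)$;
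\item the truth value of $\varphi(u,\gamma(u);b)$, if $\gamma(u)$ is finite;
\item the truth value of $\varphi(u,v;b)$ for $v$ just above $\gamma(u)$, if $\gamma(u)<+\infty$.
\end{itemize}
Let $Z(\gamma,b)$ be the set of $u$ at which this state is not locally constant. By o-minimality its size is at most a constant $N$, and the state is constant on an open interval exactly when the interval avoids $Z(\gamma,b)$. Put $Z_S(\gamma)=\bigcup_{b\in S}Z(\gamma,b)$. Whether $u\in Z_S(\gamma)$ depends only on the values of $\gamma$ near $u$.

By the \emph{pieces} of a finite set $Z\subseteq M$ we mean its singletons and the maximal open intervals of $M\setminus Z$. For $\gamma,\delta\in\Gamma(S)$, put into $\CT(S)$:
\begin{itemize}
\item the \emph{arcs} $\{(u,\gamma(u)):u\in J\}$, where $\gamma\ne\pm\infty$ and $J$ is a piece of $Z_S(\gamma)$;
\item the \emph{strips} $\{(u,v):u\in J,\ \gamma(u)<v<\delta(u)\}$, where $J$ is a piece of $Z_S(\gamma)\cup Z_S(\delta)$, $\gamma<\delta$ on $J$, and no curve in $\Gamma(S)$ meets the strip.
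\end{itemize}

\smallskip\noindent\textbf{Covering.}
A point $(u,v)$ on a curve lies in an arc. For any other point, take the nearest curves $\gamma$ below it and $\delta$ above it, and the piece $J$ of $Z_S(\gamma)\cup Z_S(\delta)$ containing $u$. The order relations of $\gamma$ and $\delta$ with all curves in $\Gamma(S)$ are constant on $J$, so these data define a strip containing the point.

No $\varphi(x;b)$ with $b\in S$ crosses a cell. Indeed, a vertical fiber of a strip contains no boundary point of $\varphi(u,M;b)$. So on each fiber of an arc or strip the truth value is the one recorded in the $b$-state of $\gamma$, which is constant on $J$.

\smallskip\noindent\textbf{Counting.}
There are $O(|S|)$ curves and $|Z_S(\gamma)|\le N|S|$, so there are $O(|S|^2)$ arcs. For a strip, $c=\inf J$ lies in $Z_S(\gamma)\cup Z_S(\delta)\cup\{-\infty\}$. It thus suffices to show that the strip is determined by $c$, by whether $J$ is a point, and by either one of $\gamma,\delta$.

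This is clear when $J$ is a point. Otherwise, suppose that $(\gamma,\delta,J)$ and $(\gamma,\delta',J')$ define strips, with $J=(c,e)$, $J'=(c,e')$ and $e\le e'$. On $J$ both $\delta$ and $\delta'$ give the next curve above $\gamma$, so they agree there. Their order relation is constant on $J'$, so they agree on $J'$. If $e<e'$, then they agree near $e$, and $e\in Z_S(\gamma)\cup Z_S(\delta)$ implies $e\in Z_S(\gamma)\cup Z_S(\delta')$. This contradicts $e\in J'$, so the strips coincide. The argument with $\delta$ fixed is symmetric.

\smallskip\noindent\textbf{Definability.}
Relax the descriptions of arcs and strips as follows. Allow $J$ to be any singleton of the relevant finite set, or any open interval with endpoints in that set or at $\pm\infty$, and allow curves to meet a strip. The resulting sets are described by at most four elements of $S$, two for the curves and two for the endpoints. So they form a family $\Psi(S)$ with $\Psi$ finite. (Parameters describing no such set are made to define $\emptyset$; we put $\CI(\emptyset)=\emptyset$ and admit it as a cell.)

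Let $\CI(\Delta)$ consist of those $b$ for which either the $b$-state of a bounding curve of $\Delta$ is not constant on $J$, or $\Delta$ has the form of a strip and meets a curve of $b$. This depends only on the set $\Delta$ and is uniformly definable. Finally, $\Delta\in\Psi(S)$ is a cell exactly when $\CI(\Delta)\cap S=\emptyset$, which is \eqref{eq:dcd}.
\end{proof}

\section{Application to Zarankiewicz's problem}\label{sec:zar}

\subsection{The general bound}
For a relation $E$, write $E(P,Q)=E\cap(P\times Q)$ and $E_q=\{p:(p,q)\in E\}$. A family of sets is \emph{$(L,d)$-bounded} if it has at most $L|Y|^d$ traces on every finite non-empty set $Y$. Like \cite{CGS}, we start from the following estimate.

\begin{fact}[{\cite[Theorem 2.1]{FPSSZ}}]\label{fac:vc}
Let $L>0$ and let $d,k$ be positive integers. If $E\subseteq P\times Q$ is a finite $K_{k,k}$-free bipartite graph and $\{E_q:q\in Q\}$ is $(L,d)$-bounded, then $|E|=O_{L,d,k}(|P||Q|^{1-1/d}+|Q|)$.
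\end{fact}

The next theorem is \cite[Theorem 5.7]{CGS}, with the VC-density hypothesis written in the form in which it is used there. We replace the repeated deletion of vertices in that proof by one summation over a cutting, in the manner of \cite{CEGSW}.

\begin{thm}\label{thm:zar}
Let $t\ge2$ and $d,k\ge1$ be integers, and let $E$ be defined by $\theta(x,y;c)$. Suppose that $\theta(x;y,z)$ has a distal cell decomposition with $|\CT(S)|=O(|S|^t)$, and that $\{E_q:q\in M^{|y|}\}$ is $(L,d)$-bounded. If $|P|=m$, $|Q|=n$ and $E(P,Q)$ is $K_{k,k}$-free, then
\[
|E(P,Q)|=O\Big(m^{\frac{(t-1)d}{td-1}}n^{\frac{td-t}{td-1}}+m+n\Big),
\]
with a constant depending only on $\CT,t,L,d,k$.
\end{thm}

\begin{proof}
Assume $m,n\ge1$ and let $r\ge1$. Theorem \ref{thm:cut}, with $H=Q\times\{c\}$, partitions $P$ into $O(r^t)$ parts $P_i$ such that the set $Q_i$ of those $q\in Q$ for which $E_q$ crosses $P_i$ has size at most $n/r$.

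Let $P_*$ be the union of the parts of size less than $k$, so $|P_*|=O(r^t)$. For any finite non-empty $Q'$, points in one cell of $\CT(Q'\times\{c\})$ have the same neighbors in $Q'$. Hence Fact \ref{fac:vc} applies with the sides exchanged and with exponent $t$, and gives
\[
|E(P_*,Q)|=O(n|P_*|^{1-1/t}+|P_*|)=O(nr^{t-1}+m).
\]
Now let $|P_i|\ge k$. An element of $Q\setminus Q_i$ with a neighbor in $P_i$ is adjacent to all of $P_i$, so there are fewer than $k$ such elements. Applying Fact \ref{fac:vc} to $E(P_i,Q_i)$, we get
\[
|E(P_i,Q)|=O\big(|P_i|+|P_i|(n/r)^{1-1/d}+n/r\big).
\]
Altogether, $|E(P,Q)|=O(m+m(n/r)^{1-1/d}+nr^{t-1})$. If $n\ge m^d$, take $r=1$; the bound is then $O(m+n)$. Otherwise take $r=(m^d/n)^{1/(td-1)}$, which makes each of the last two terms equal to the main term in the statement.
\end{proof}

\subsection{O-minimal structures}

\begin{fact}[{\cite[Theorem 1.1]{ADHMS}}]\label{fac:omin}
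In an o-minimal structure, the family of sets defined by a formula with $d$ parameter variables is $(L,d)$-bounded for some $L$.
\end{fact}

\begin{cor}[{\cite[Theorem 5.14]{CGS}}]
Let $\CM$ be an o-minimal expansion of a real closed field, and let $E\subseteq M^2\times M^d$ be defined by $\theta(x,y;c)$.
\begin{enumerate}
\item If $|P|=m$, $|Q|=n$ and $E(P,Q)$ is $K_{k,k}$-free, then
\[
|E(P,Q)|=O_{\theta,k}\big(m^{\frac d{2d-1}}n^{\frac{2d-2}{2d-1}}+m+n\big).
\]
\item There are an integer $k'$ and formulas $\chi,\eta$, depending only on $\theta$, such that if $E$ contains $K_{k',k'}$, then $E\supseteq X\times Y$ for some infinite sets $X$ and $Y$ defined by instances of $\chi$ and $\eta$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Theorem \ref{thm:zar} with $t=2$. The decomposition comes from Theorem \ref{thm:plane}. Fact \ref{fac:omin}, applied to $\theta(x,z;y)$, gives an $L$ independent of $c$.

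(2) We use the passage from cuttings to homogeneous pairs found in \cite{CS}. Take $\Psi$ and $A$ from Theorems \ref{thm:plane} and \ref{thm:cut} for $\theta(x;y,z)$. Let $\chi(x;w)$ be one formula whose instances include all intersections of two instances of formulas in $\Psi$. Let $\eta(y;w,z)$ be $\forall x\,(\chi(x;w)\to\theta(x,y;z))$.

Suppose $P\times Q\subseteq E$ with $|P|=|Q|=k'$, and apply Theorem \ref{thm:cut} to $Q\times\{c\}$ with $r=2$. Some piece $X=\chi(M;b)$ contains at least $k'/(4A)$ points of $P$. At least $k'/2$ of the sets $E_q$, $q\in Q$, do not cross $X$. They meet $X$, so they contain it. Thus $Y=\eta(M;b,c)$ has at least $k'/2$ elements, and $X\times Y\subseteq E$. By uniform finiteness, $X$ and $Y$ are infinite once $k'$ is large enough in terms of $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} P.~K. Agarwal, J. Matou\v{s}ek and O. Schwarzkopf, \emph{Computing many faces in arrangements of lines and segments}, SIAM J. Comput. 27 (1998), 491--505.

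\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson and S. Starchenko, \emph{Vapnik--Chervonenkis density in some theories without the independence property, I}, Trans. Amer. Math. Soc. 368 (2016), 5889--5949; arXiv:1109.5438.

\bibitem{dBS} M. de Berg and O. Schwarzkopf, \emph{Cuttings and applications}, Internat. J. Comput. Geom. Appl. 5 (1995), 343--355.

\bibitem{BHMZ} O. Bousquet, S. Hanneke, S. Moran and N. Zhivotovskiy, \emph{Proper learning, Helly number, and an optimal SVM bound}, COLT 2020; arXiv:2005.11818.

\bibitem{CF} B. Chazelle and J. Friedman, \emph{A deterministic view of random sampling and its use in geometry}, Combinatorica 10 (1990), 229--249.

\bibitem{CGS} A. Chernikov, D. Galvin and S. Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. (N.S.) 26 (2020), Paper No. 25; arXiv:1612.00908.

\bibitem{CS} A. Chernikov and S. Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. 20 (2018), 2437--2466.

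\bibitem{CEGSW} K.~L. Clarkson, H. Edelsbrunner, L.~J. Guibas, M. Sharir and E. Welzl, \emph{Combinatorial complexity bounds for arrangements of curves and spheres}, Discrete Comput. Geom. 5 (1990), 99--160.

\bibitem{ClS} K.~L. Clarkson and P.~W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. 4 (1989), 387--421.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{EHKS} E. Ezra, S. Har-Peled, H. Kaplan and M. Sharir, \emph{Decomposing arrangements of hyperplanes: VC-dimension, combinatorial dimension, and point location}, arXiv:1712.02913.

\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. 19 (2017), 1785--1810.

\bibitem{HP} S. Har-Peled, \emph{Quasi-polynomial time approximation scheme for sparse subsets of polygons}, arXiv:1312.1369.

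\bibitem{Mat} J. Matou\v{s}ek, \emph{Lectures on discrete geometry}, Graduate Texts in Mathematics 212, Springer, 2002.

\end{thebibliography}

\end{document}
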